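\documentclass[a4paper,reqno]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\tmf}[1]{\tilde{\mathfrak{#1}}}
\newcommand{\rmf}[1]{\mathring{\mathfrak{#1}}}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\hv}{{h^\vee}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Res}{Res}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Affine opers and the $QQ$-system of twisted quantum affine algebras}
\author{Claude}
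\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Masoero and Raimondo derived the $QQ$-system of every untwisted quantum affine algebra from Feigin--Frenkel--Hernandez opers with generic momentum. We derive the $QQ$-system of the remaining, twisted, quantum affine algebras. Our opers are attached to the twisted algebra itself. The momentum is arbitrary and the coupling may be complex. For generic parameters we prove that these opers exist at every level, and that they give infinitely many distinct non-constant entire solutions. We also prove, in all types, the non-existence statement that Masoero and Raimondo conjectured for twisted parabolic Miura opers, and we extend their non-existence theorem to arbitrary dominant residues.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The ODE/IM correspondence expresses solutions of the Bethe equations of quantum integrable models through monodromy data of linear differential operators \cite{DT,BLZ,DDMST,FF}. Masoero and Raimondo \cite{MR} proved that the central connection coefficients of Feigin--Frenkel--Hernandez (FFH) opers solve the $QQ$-system of a quantum affine algebra. In their theorem this algebra is untwisted and the momentum is generic. The main purpose of this paper is to treat the twisted algebras, for all momenta.

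Let $\tmf g$ be a simply-laced simple Lie algebra and $\sigma$ a diagram automorphism of order $r$. Put $\e=e^{2\pi\ii/r}$, and let $\rmf g$ be the fixed subalgebra. Let $\mf g=\tmf g^{(r)}$, with Coxeter number $h$ and dual Coxeter number $\hv$. We put $a=1$ if $\mf g=A_{2n}^{(2)}$ and $a=0$ otherwise. We study the connections
\begin{equation}\label{L}
\mc L=\partial_z+\frac1z\big(f+\ell+z\,e_\Theta+\la z^k v_\theta\big)+\sum_{j\in J}\frac{-\theta^\vee+X_j}{z-w_j},
\end{equation}
whose ingredients are the following (see Section \ref{sec:lie}).
\begin{itemize}
\item $f$ is the principal nilpotent element, $e_\Theta$ is a highest root vector of $\tmf g$, and $v_\theta$ is a highest weight vector of the $\rmf g$-module $\{x:\sigma x=\e x\}$.
\item The momentum $\ell\in\rmf h$ and the coupling $k\in\C$ are parameters, and $\la$ is the spectral parameter.
\item $J$ is finite and the $w_j\in\C^\times$ are distinct. If $a=0$, then $X_j\in\rmf n^+$. If $a=1$, then $X_j\in\tmf n^+$ and the set of pairs $(w_j,X_j)$ is stable under $(w,X)\mapsto(-w,\sigma X)$.
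\end{itemize}
The \emph{level} of $\mc L$ is $N=|J|/(1+a)$. We call $\mc L$ \emph{monodromy-free} if its monodromy at each $w_j$ is trivial, for all $\la$ and in all finite dimensional $\tmf g$-modules.

For $r=1$, \eqref{L} is the FFH connection. For $r>1$ and $a=0$, the FFH connection has $zv_\theta$ in place of $ze_\Theta$. This replacement changes both the $QQ$-system and the solvability of the trivial monodromy conditions.

\subsection{Main results and plan of the paper}

\subsubsection*{Section \ref{sec:lie}. Lie algebra preliminaries}
We fix the notation and recall the spectrum of the cyclic element $f+e_\Theta$.

\subsubsection*{Section \ref{sec:QQ}. Analytic theory and the $QQ$-system}
Put $q=e^{\pi\ii k}$ and $\gamma=h-k\hv$, and assume
\begin{equation}\label{range}
k\notin(-\infty,0],\qquad \Re\gamma>0,\qquad 1/\gamma\notin\Z .
\end{equation}
Theorem \ref{thm:QQ} attaches to each monodromy-free connection \eqref{L} entire functions $Q_i$, indexed by the nodes of $\tmf g$, and functions $\widetilde Q_i$. They satisfy $Q_i(0)=1$ and
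\begin{gather}
\zeta_i\,Q_i(q\la)\widetilde Q_i(q^{-1}\la)-\zeta_i^{-1}Q_i(q^{-1}\la)\widetilde Q_i(q\la)=\prod_{j\sim i}Q_j(\la),\label{QQ}\\
Q_{\sigma(i)}(\e\la)=Q_i(\la),\label{twist}
\end{gather}
where $j\sim i$ denotes adjacency and the constants $\zeta_i$ depend on $\ell$. The $\widetilde Q_i$ have the same symmetry. They are entire, except that a logarithm may occur for resonant $\ell$.

By \eqref{twist}, one node in each $\sigma$-orbit suffices, and $Q_i$ is a function of $\la^r$ when $\sigma(i)=i$. For example, the right side of \eqref{QQ} is $Q_1(\la)Q_1(\e\la)Q_1(\e^2\la)$ at the fixed node of $D_4^{(3)}$, and $Q_{n-1}(\la)Q_n(-\la)$ at the last node of $A_{2n}^{(2)}$. Up to normalisations, this is the $QQ$-system of $U_q(\mf g)$, conjectured in \cite{FH} and proved in the Grothendieck ring by Wang \cite{W}.

Together with \cite{MR}, the theorem gives solutions of the $QQ$-system from opers for \emph{every} affine Kac--Moody algebra. For $r=1$ it removes the genericity hypothesis of \cite{MR} and allows complex $k$. Proposition \ref{prop:inj} shows, for $r>1$, real $k$ and generic $\ell$, that the $Q_i$ are not all constant and that they determine the oper.

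\subsubsection*{Section \ref{sec:mono}. Trivial monodromy}
Theorem \ref{thm:exist} shows that, for generic $k$ and $\ell$, monodromy-free connections \eqref{L} exist at every level. The FFH connections with $r>1$ behave in the opposite way: by \cite{MR}, they are never monodromy-free if $J\neq\emptyset$. That paper also introduces a larger class of connections, proves the same statement for it in type $D_{n+1}^{(2)}$, reports it for $A_5^{(2)}$, and conjectures it in the other types. Theorem \ref{thm:nogo} proves this conjecture. It also extends the original theorem from the residue $-\theta^\vee$ to $-\nu$, for any dominant $\nu\ne0$.

We do not count the connections of a given level. Nor do we identify the $Q_i$ with eigenvalues of Baxter operators.

\subsection{Relation to the literature on the ODE/IM correspondence}
Affine opers with additional singularities, including opers of twisted affine algebras, were introduced in this context by Feigin and Frenkel \cite{FF}. At level zero and $\la=0$, \eqref{L} is the connection of Frenkel and Gross \cite{FG} with the extra term $\ell/z$. The passage from subdominant solutions to the $QQ$-system through the $\Psi$-system is due to \cite{DDMST,MRV1,MRV2}, and it was extended to higher states in \cite{MR0,MR}. We follow this method. The main analytic difference is that $v_\theta$ and $e_\Theta$ are no longer proportional, so the growing terms at infinity are not multiples of a single cyclic element.

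Frenkel and Hernandez \cite{FH} conjectured that the $QQ$-system of a twisted algebra $\mf g$ is solved by opers of the Langlands dual of $\mf g$. According to Zeitlin \cite{Z}, the FFH opers of untwisted non-simply-laced type lead instead to the folded $QQ$-relations of \cite{FHR}, which differ from \eqref{QQ}--\eqref{twist}. Our theorem provides the missing solutions, but not in the conjectured form, since our opers belong to $\mf g$ itself. The self-dual type $A_{2n}^{(2)}$ is special. There \eqref{L} is an FFH connection of type $A_{2n}^{(1)}$ with a symmetry, and the ground state for $A_2^{(2)}$ was found by Dorey and Tateo \cite{DT}. For the other twisted types we know of no earlier construction.

Several further ideas are borrowed. The proof that $Q_i(0)\ne0$ adapts Lusztig's argument that Coxeter varieties lie in the big cell \cite{Lu}. The first step of Proposition \ref{prop:inj} uses the $q$-oper structure of the connection data \cite{FKSZ,Z}. The existence proof starts from one step of the reproduction procedure \cite{MV}. It was suggested by the discussion in \cite{CM} of poles that collapse to the origin at special momenta.

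\section{Lie algebra preliminaries}\label{sec:lie}

\subsection{The algebras $\tmf g$ and $\rmf g$}
Let $\tmf g=\tmf n^-\oplus\tmf h\oplus\tmf n^+$ have Chevalley generators $e_i,f_i$, simple roots $\alpha_i$, fundamental weights $\varpi_i$ and invariant form $(\cdot|\cdot)$. Let $G$ be the simply connected group, with Borel subgroups $B^\pm$. Put $f=\sum f_i$, and define $\rho\in\tmf h$ by $\alpha_i(\rho)=1$. The eigenvalues of $\ad\rho$ are called heights. Write $\tmf g_m$ for the $\e^m$-eigenspace of $\sigma$, and $\rmf g=\tmf g_0=\rmf n^-\oplus\rmf h\oplus\rmf n^+$. The twisted types are
\[
\begin{array}{c|ccccc}
\mf g& A_{2n}^{(2)}&A_{2n-1}^{(2)}&D_{n+1}^{(2)}&E_6^{(2)}&D_4^{(3)}\\ \hline
\rmf g& B_n&C_n&B_n&F_4&G_2\\
(h,\hv)&(2n+1,2n+1)&(2n-1,2n)&(n+1,2n)&(9,12)&(4,6)
\end{array}
\]
Put $\mf k=\rmf g$ if $a=0$ and $\mf k=\tmf g$ if $a=1$, with triangular parts $\mf n^\pm_{\mf k}$. We use the following standard facts \cite[Ch.~8]{Kac}, \cite[\S\S2,4]{MR}.
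\begin{itemize}
\item $e_\Theta$ is a highest root vector of $\mf k$. It has height $\hv-1$, and $\sigma e_\Theta=(-1)^ae_\Theta$.
\item The highest weight vector $v_\theta\in\tmf g_1$ has weight $\theta$ and height $h-1$. If $r=1$ or $a=1$, it is proportional to $e_\Theta$. Otherwise $\theta$ is the highest short root of $\rmf g$, and for $m\neq0$ the non-zero weights of $\tmf g_m$ are the short roots, each with multiplicity one.
\item There is an $\mf{sl}_2$-triple $(v_\theta,\theta^\vee,v_{-\theta})$ with $[\mf n^+_{\mf k},v_\theta]=[\mf n^-_{\mf k},v_{-\theta}]=0$. The element $\theta^\vee\in\rmf h$ is dominant and lies in the coroot lattice of $\tmf g$. We call the eigenvalues of $\ad\theta^\vee$ \emph{degrees}. Their absolute values are at most $2$ if $r\le2$, and at most $3$ if $r=3$.
\item $f+e_\Theta$ and $f+v_\theta$ are regular semisimple in $\tmf g$.
\end{itemize}
Since $e_\Theta$ commutes with $\tmf n^+$ and $v_\theta$ commutes with $\rmf n^+$, we have
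\begin{equation}\label{image}
\tmf h\subset[f+e_\Theta,\tmf n^+],\qquad \rmf h\subset[f+\mu v_\theta,\rmf n^+]\quad(\mu\in\C).
\end{equation}

Let $V_i$ be the fundamental $\tmf g$-modules, with highest weight vectors $v_i$. There are linear maps $\sigma:V_i\to V_{\sigma(i)}$ that intertwine the automorphism $\sigma$ and send $v_i$ to $v_{\sigma(i)}$. There are also homomorphisms \cite{MRV1}
\[
\mathsf m_i:\textstyle\bigwedge^2V_i\to\bigotimes_{j\sim i}V_j,\qquad \mathsf m_i(v_i\wedge f_iv_i)=\bigotimes_{j\sim i}v_j .
\]
The symbol $\doteq$ means equality up to a non-zero constant factor.

\subsection{The cyclic element}
Put $\Lambda=f+e_\Theta$ and $\omega=e^{2\pi\ii/\hv}$. Choose $p_i\in\{0,1\}$ with $p_i\neq p_j$ for $i\sim j$, so that $p_{\sigma(i)}\equiv p_i+a \pmod 2$. Let $M_i>0$ be a Perron--Frobenius vector, $\sum_{j\sim i}M_j=2\cos(\pi/\hv)M_i$.

By Kostant \cite{Ko}, $\Ad\omega^\rho$ acts as a Coxeter element on the centraliser $\mf c$ of $\Lambda$, and it multiplies $\Lambda$ by $\omega^{-1}$. The corresponding eigenline of a Coxeter element is known explicitly \cite{Ko,MRV1}: after rescaling $e_\Theta$, the Cartan subalgebra $\mf c$ has fundamental weights $\underline\varpi_i$ with
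\begin{equation}\label{PF}
\underline\varpi_i(\Lambda)=\omega^{-p_i/2}M_i .
\end{equation}
We fix this normalisation. An eigenvalue is \emph{maximal} if it is real, simple, and larger than the real part of every other eigenvalue. The next lemma is a form of the algebraic $\Psi$-system of \cite{MRV1}.

\begin{lemma}\label{lem:alg}
\begin{enumerate}[(i)]
\item For $m\equiv p_i\pmod2$, $M_i$ is a maximal eigenvalue of $\omega^{m/2}\Lambda$ in $V_i$. Let $\psi_{i,m}$ be an eigenvector.
\item For $m\not\equiv p_i$, we have $\mathsf m_i(\psi_{i,m-1}\wedge\psi_{i,m+1})\doteq\bigotimes_{j\sim i}\psi_{j,m}$.
\item The condition $\Re\big(\omega^{(2m+1)/4}\alpha(\Lambda)\big)>0$ defines a positive system of roots of $\mf c$. Its highest weight vectors in the $V_i$ are the $\psi_{i,m'}$ with $m'\in\{m,m+1\}$. The systems for $m$ and $m+\hv$ are opposite.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\underline\alpha_i$ be the simple roots. By \eqref{PF}, $\Re(e^{\ii\phi}\underline\alpha_i(\Lambda))$ is a positive multiple of $\sin(\pi/\hv-\phi)$ if $p_i=0$, and of $\sin\phi$ if $p_i=1$. This gives (i) for $m=0,1$ and (iii) for $m=0$. For $p_i=0$ we have $(\underline\varpi_i-\underline\alpha_i)(\Lambda)=\omega^{-1}M_i$, which gives (ii) for $m=1$. After reflecting in these $\underline\alpha_i$, formula \eqref{PF} holds for $\omega^{1/2}\Lambda$ with $p_i$ replaced by $1-p_i$. Iteration gives all $m$.
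\end{proof}

\section{Monodromy-free connections and the Bethe Ansatz}\label{sec:QQ}
In this section $\mc L$ is a monodromy-free connection \eqref{L}, and $k$ satisfies \eqref{range}.

\subsection{Global solutions and their symmetries}
Put $z=e^s$ and $\mu=\la z^k$. Then $z\mc L=\partial_s+A(z,\mu)$, where
\[
A(z,\mu)=f+\ell+ze_\Theta+\mu v_\theta+\sum_{j\in J}\frac{z}{z-w_j}(-\theta^\vee+X_j).
\]
On functions of $(z,\mu)$, $\partial_s$ acts as $D=z\partial_z+k\mu\partial_\mu$. By a \emph{solution} we mean a solution on the $s$-plane, away from the poles, that is entire in $\la$. As the monodromy is trivial, every local solution that is entire in $\la$ extends to one.

We treat two symmetries together. For $(\tau,d,\eta)=(1,2,1)$ and for $(\tau,d,\eta)=(\sigma,a,\e)$ we have
\begin{equation}\label{sym}
\tau A(z,\mu)=A\big((-1)^dz,\eta\mu\big).
\end{equation}
Put $(s',\la')=(s+\pi\ii d,\ \eta q^{-d}\la)$. If $\Psi$ is a solution, then so is the function $\Psi'$ defined by $\Psi'(s',\la')=\tau\Psi(s,\la)$.

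\subsection{Frobenius solutions}
Let $\Gamma=\{m+lk: m,l\in\Z_{\ge0},\ (m,l)\ne(0,0)\}$. Fix $\ell'$ in the orbit of $\ell$ under the Weyl group of $\rmf g$ such that
\begin{equation}\label{adm}
\alpha(\ell')\notin\Gamma\quad\text{for all negative roots }\alpha\text{ of }\tmf g .
\end{equation}
Such an $\ell'$ always exists. Indeed, take an $\mathbb R$-linear form on $\C$ that is positive on $1$ and on $k$, and choose $\ell'$ so that this form is non-negative on every $\alpha_i(\ell')$. For generic $\ell$, every point of the orbit satisfies \eqref{adm}.

\begin{lemma}\label{lem:frob}
There are a holomorphic germ $F:(\C^2,0)\to G$ and a finite sum $E(\la)=\sum E_{ml}\la^l$, with $E_{ml}\in\tmf n^-$ and $[\ell',E_{ml}]=-(m+lk)E_{ml}$, such that
\[
\Phi(s,\la)=F(z,\la z^k)\,z^{-\ell'}e^{-sE(\la)}
\]
extends to a $G$-valued solution. For both symmetries,
\begin{equation}\label{Phisym}
\Phi(s',\la')=\tau\Phi(s,\la)\;e^{-\pi\ii d\,\tau E(\la)}\,e^{-\pi\ii d\ell'} .
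\end{equation}
\end{lemma}
\begin{proof}
We use the Poincar\'e--Dulac procedure. The element $A(0,0)=f+\ell$ is conjugate under $G^\sigma$ to $\ell'+E_{00}$, where $E_{00}\in\rmf n^-$ commutes with $\ell'$. The gauge transformation $\exp(z^m\mu^lY)$ changes the coefficient of $z^m\mu^l$ by $(m+lk+\ad(\ell'+E_{00}))Y$. By induction on $m+l$ we obtain a formal series $F$ with
\[
DF+AF=F\Big(\ell'+\sum E_{ml}z^m\mu^l\Big),\qquad [\ell',E_{ml}]=-(m+lk)E_{ml}.
\]
By \eqref{adm}, $E_{ml}\in\tmf n^-$. At each step we take $Y$ with no component in the $-(m+lk)$-eigenspace of $\ad\ell'$. This makes $Y$ unique, so $F$ and the normal form inherit \eqref{sym}.

Since $k\notin(-\infty,0]$, we have $|m+lk|\geq c(m+l)$ for some $c>0$. Hence only finitely many $E_{ml}$ are non-zero. Moreover, in a faithful module the recursion for the coefficients $F_{ml}$ inverts operators whose inverses have norm $O(1/(m+l))$, so $F$ converges by the method of majorants.

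For $\la$ in any disc, $\Phi$ solves the equation when $\Re s$ and $\Re ks$ are sufficiently negative. These $s$ form a non-empty convex set, so $\Phi$ extends to a solution. Finally,
\[
e^{-\pi\ii d\ell'}E(\la')e^{\pi\ii d\ell'}=\sum(-1)^{dm}\eta^lE_{ml}\la^l=\tau E(\la),
\]
which gives \eqref{Phisym}.
\end{proof}

\subsection{Subdominant solutions}
Put $\xi=e^{s/\hv}$.

\begin{definition}
Let $\nu$ be an eigenvalue of $\Lambda$ in a module $V$. A solution $\Psi$ is \emph{normal of exponent $\nu$}, on a ray or in a sector of the $\xi$-plane, if there
\begin{equation}\label{normal}
\xi^{-\rho}\Psi=e^{-S}\big(\psi+o(1)\big),\qquad S=\hv\nu\xi+\sum_{1\le l\le1/\Re\gamma}c_l\la^l\xi^{1-l\gamma},
\end{equation}
as $\xi\to\infty$, locally uniformly in $\la$. Here the $c_l$ are constants and $\psi\neq0$ is a constant $\nu$-eigenvector.
\end{definition}

\begin{lemma}\label{lem:sub}
\begin{enumerate}[(i)]
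\item Fix $\la$. On the ray $\arg\xi=\phi$, a solution in $V$ that is not identically zero satisfies
\[
\liminf|\xi|^{-1}\log|\Psi|\ge-\hv\max\Re\operatorname{spec}(e^{\ii\phi}\Lambda|_V).
\]
\item Let $e^{\ii\phi}\nu$ be a maximal eigenvalue of $e^{\ii\phi}\Lambda$ in $V$. Then some solution is normal of exponent $\nu$ in every closed subsector of $|\arg\xi-\phi|<\pi$. Every solution that is normal of exponent $\nu$ on the ray $\arg\xi=\phi$ is a constant multiple of it.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $t=\la\xi^{-\gamma}$, which tends to $0$ in every sector. The function $\xi^{-\rho}\Psi$ is annihilated by
\[
\partial_\xi+\hv(\Lambda+tv_\theta)+\hv H/\xi+O(\xi^{-2}),\qquad H\in\tmf h .
\]
Since $\Lambda$ is semisimple, Gronwall's inequality gives (i).

As $\Lambda$ is regular semisimple, there is a holomorphic germ $g(t)\in G$ with $g(0)=1$ and $\Lambda(t):=\Ad g(t)^{-1}(\Lambda+tv_\theta)\in\mf c$. By \eqref{image}, $H=[\Lambda,Y]$ for some $Y$. The gauge transformation $g(t)\exp(-Y/\xi)$ tends to $1$ and reduces the operator to
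\[
\partial_\xi+\hv\Lambda(t)+\mc R,\qquad \mc R=O(|\xi|^{-1-\delta}),\quad\delta=\min(1,\Re\gamma).
\]
Let $\psi$ be a $\nu$-eigenvector of $\Lambda$, and let $\nu(t)$ be the eigenvalue of $\Lambda(t)$ on $\psi$. Integrate the Taylor series of $\hv\nu(\la\xi^{-\gamma})$ term by term in $\xi$. Since $l\gamma\neq1$ for all $l$, the result is $S_\infty=S+o(1)$, with $S$ as in \eqref{normal}.

The operator $\Delta=\hv(\nu(t)-\Lambda(t))$ is diagonal in a weight basis and kills $\psi$. By maximality, $\Re(e^{\ii\phi}\Delta)\ge0$ for large $\xi$. The function $e^{-S_\infty}y$ solves the reduced equation if
\[
y(\xi)=\psi+\int_\xi^{\xi+e^{\ii\phi}\infty}\exp\Big(-\int_\xi^{\xi_1}\Delta\Big)\mc R(\xi_1)y(\xi_1)\,d\xi_1 .
\]
Consider the domain $e^{\ii\phi}(R+\{|\arg|\le\phi_0\})$, with $\phi_0<\pi$ and $R$ large. There the exponential is bounded and the integral of $|\mc R|$ is $O(|\xi|^{-\delta})$, uniformly for $\la$ in a given disc. So the Picard iteration converges to a function $y=\psi+o(1)$ that is holomorphic in $(\xi,\la)$.

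Now let $\Psi_1,\Psi_2$ be normal of exponent $\nu$ on the ray. By (i) applied to $\bigwedge^2V$, we have $\Psi_1\wedge\Psi_2=0$, so $\Psi_2=c(\la)\Psi_1$. Hence $S_1-S_2$ has a finite limit on the ray. The exponents $1-l\gamma$ in \eqref{normal} are non-zero and have distinct non-negative real parts. So $S_1=S_2$, and $c$ is constant. The same argument shows that the solutions built for different $\phi_0$ and different discs coincide.
\end{proof}

For $m\equiv p_i$, let $\Psi_{i,m}$ be the solution in $V_i$ that the lemma gives for $\phi=\pi m/\hv$ and $\nu=\omega^{-m/2}M_i$. Put
\[
y_{i,m}(\la)=\Phi(s,\la)^{-1}\Psi_{i,m}(s,\la).
\]
These \emph{central connection vectors} are independent of $s$, entire in $\la$, and nowhere zero.

\subsection{The $\Psi$-system, the $QQ$-system and the Bethe equations}

\begin{proposition}\label{prop:Psi}
We have
\begin{align}
\mathsf m_i(y_{i,m-1}\wedge y_{i,m+1})&\doteq\textstyle\bigotimes_{j\sim i}y_{j,m}\qquad(m\not\equiv p_i),\label{Psi}\\
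y_{\tau(i),m+d}(\eta q^{-d}\la)&\doteq e^{\pi\ii d\ell'}e^{\pi\ii d\,\tau E(\la)}\,\tau y_{i,m}(\la)\qquad(m\equiv p_i).\label{ysym}
\end{align}
For each $m$ and $\la$, the vectors $y_{i,m'}(\la)$ with $m'\in\{m,m+1\}$ are the highest weight vectors of a single flag $\mc F_m(\la)\in G/B^+$. The coefficient of $v_i$ in $y_{i,m}(0)$ is non-zero.
\end{proposition}
\begin{proof}
On the ray $\arg\xi=\pi m/\hv$, both $\mathsf m_i(\Psi_{i,m-1}\wedge\Psi_{i,m+1})$ and $\bigotimes_{j\sim i}\Psi_{j,m}$ are normal, by Lemma \ref{lem:alg}(ii). Both have exponent $\omega^{-m/2}\sum_{j\sim i}M_j$, and $\sum_{j\sim i}M_j$ is a maximal eigenvalue of $\omega^{m/2}\Lambda$ in the tensor product. Lemma \ref{lem:sub}(ii) gives \eqref{Psi}.

The substitution $(s,\la)\mapsto(s',\la')$ multiplies $\xi$ by $\omega^{d/2}$ and preserves the shape of \eqref{normal}. So the same lemma gives $\Psi_{\tau(i),m+d}(s',\la')\doteq\tau\Psi_{i,m}(s,\la)$. With \eqref{Phisym}, this is \eqref{ysym}.

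Let $x=\bigotimes_i\Psi_{i,m'}$, with $m'\in\{m,m+1\}$, and consider the ray $\arg\xi=\pi(2m+1)/2\hv$. By Lemmas \ref{lem:alg}(iii) and \ref{lem:sub}(i), $x$ and $x\otimes x$ decay too fast to have components outside the Cartan components. By Kostant's theorem on the quadrics that define the highest weight orbit \cite{Li}, $x$ lies in that orbit. This gives the flags.

Finally, let $\mc F_0(0)\in B^-wB^+/B^+$. By \eqref{ysym} with $d=2$, each $y_{i,m}(0)$ is a non-zero vector of weight $w\varpi_i$ plus terms of lower weight. So at $\la=0$ the left side of \eqref{Psi} contains only weights strictly below $2w\varpi_i$. The right side contains the weight $2w\varpi_i-w\alpha_i$. Hence $w\alpha_i>0$ for all $i$, and $w=1$.
\end{proof}

By \eqref{ysym} with $d=2$, there is a unique entire function $Q_i$ with $Q_i(0)=1$ such that, for every $m\equiv p_i$, the coefficient of $v_i$ in $y_{i,m}(\la)$ is $\doteq Q_i(q^m\la)$. Put $\zeta_i=e^{\pi\ii\alpha_i(\ell')}$.

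\begin{theorem}\label{thm:QQ}
Let $\mc L$ be a monodromy-free connection \eqref{L}, with $k$ as in \eqref{range} and with arbitrary $\ell\in\rmf h$. Let $\ell'$ satisfy \eqref{adm}.
\begin{enumerate}[1.]
\item There are entire functions $R_i$ and polynomials $P_i$ such that $Q_i$ and
\[
\widetilde Q_i=R_i+P_iQ_i\log\la
\]
satisfy \eqref{QQ}, where $\log(q^{\pm1}\la)=\log\la\pm\pi\ii k$. The families $Q_i$, $R_i$, $P_i$ all have the symmetry \eqref{twist}. Moreover, $P_i=0$ unless $\alpha_i(\ell')\in\Gamma\cup\{0\}$.
\item At every zero $\la^*$ of $Q_i$, the Bethe equation holds in the form
\[
\zeta_iQ_i(q^2\la^*)\prod_{j\sim i}Q_j(q^{-1}\la^*)=-\zeta_i^{-1}Q_i(q^{-2}\la^*)\prod_{j\sim i}Q_j(q\la^*).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Formula \eqref{ysym} with $\tau=\sigma$ gives $Q_{\sigma(i)}(\e\la)\doteq Q_i(\la)$. The constant is $1$, because $Q_i(0)=1$.

Fix $i$ and put $m=p_i+1$. Define $R_i$ and $P_i$ by
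\[
y_{i,m-1}(\la)\doteq Q_i(q^{m-1}\la)v_i+R_i(q^{m-1}\la)f_iv_i+\cdots,\qquad E(\la)=kP_i(q^{m-1}\la)f_i+\cdots,
\]
where the dots stand for other weights. A monomial $\la^l$ occurs in $P_i$ only if $\alpha_i(\ell')-lk\in\Z_{\geq0}$. This gives the last claim of part 1, and also
\begin{equation}\label{P}
P_i(q^2\la)=\zeta_i^2P_i(\la).
\end{equation}
By \eqref{ysym} with $d=2$,
\[
y_{i,m+1}(\la)\doteq Q_i(q^{m+1}\la)v_i+\zeta_i^{-2}(R_i+2\pi\ii kP_iQ_i)(q^{m+1}\la)f_iv_i+\cdots .
\]
Take the coefficient of $\bigotimes v_j$ in \eqref{Psi}, and rename $q^m\la$ as $\la$. After rescaling the pair $(R_i,P_i)$ by a constant, we get
\begin{equation}\label{R}
\zeta_iQ_i(q\la)R_i(q^{-1}\la)-\zeta_i^{-1}Q_i(q^{-1}\la)(R_i+2\pi\ii kP_iQ_i)(q\la)=\prod_{j\sim i}Q_j(\la).
\end{equation}
Equations \eqref{P} and \eqref{R} together give \eqref{QQ}. They are affine in $(R,P)$, and they are invariant under replacing $(R_i,P_i)(\la)$ by $(R_{\sigma(i)},P_{\sigma(i)})(\e\la)$. Averaging over this cyclic action makes $R$ and $P$ symmetric.

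For part 2, evaluate \eqref{QQ} at $q^{\pm1}\la^*$ and eliminate $\widetilde Q_i(\la^*)$.
\end{proof}

\subsection{The $Q$-functions determine the oper}
The system \eqref{QQ} also has constant solutions. We now show that ours are not of this kind.

\begin{proposition}\label{prop:inj}
Let $r>1$, let $k$ be real, and assume $\alpha(\ell)\notin\Z+k\Z$ for all roots $\alpha$ of $\tmf g$. Take $\ell'=\ell$. Then the $Q_i$ are not all constant. If two monodromy-free connections with these parameters have the same $Q_i$, then they have the same poles, and at $\la=0$ they define the same $\tmf g$-oper.
\end{proposition}
\begin{proof}
Here $E=0$. Suppose that $\mc L$ and $\hat{\mc L}$ have the same $Q_i$. We allow $\hat{\mc L}=\mc L|_{\la=0}$: the construction applies to it with $v_\theta$ replaced by $0$, and it gives $Q_i=1$.

\emph{Step 1: the connection vectors agree.} For small $\la$, write $\mc F_m=n_m(\la)B^+$ with $n_m\in\exp\tmf n^-$. The element $n_{m-1}^{-1}n_m$ fixes $v_j$ for all $j$ with $p_j\equiv m$. So it equals $\prod_{p_i\not\equiv m}\exp(c_{i,m}f_i)$, and \eqref{Psi} gives
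\[
c_{i,m}\doteq\frac{\prod_{j\sim i}Q_j(q^m\la)}{Q_i(q^{m-1}\la)Q_i(q^{m+1}\la)} .
\]
Each node occurs exactly once for $m=1,2$. After multiplying $\hat\Phi$ on the right by a constant element of $\exp\tmf h$, we may therefore assume $\hat c_{i,m}=c_{i,m}$ for $m=1,2$.

By \eqref{ysym}, $n_{m+2}(\la)=e^{2\pi\ii\ell}n_m(q^2\la)e^{-2\pi\ii\ell}$. Thus $x=\hat n_0n_0^{-1}$ satisfies $x(\la)=e^{2\pi\ii\ell}x(q^2\la)e^{-2\pi\ii\ell}$. The hypothesis on $\ell$ forces $\log x=0$. Hence $\hat y_{i,m}\doteq y_{i,m}$ for all $i$ and $m$.

\emph{Step 2: a polynomial gauge transformation.} Put $\mc G=\hat\Phi\Phi^{-1}$, so that $\mc G\Psi_{i,m}\doteq\hat\Psi_{i,m}$. We view $\mc G$ as a matrix acting on $V=\bigoplus V_i$. By Lemma \ref{lem:frob}, $\mc G=\sum_l\mc G_l(z)\mu^l$, where the $\mc G_l$ are meromorphic on $\C$ and holomorphic at $0$. Their poles lie at those of the two connections. The orders of these poles are bounded independently of $l$, because the connections have simple poles whose residues do not depend on $\la$.

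Since $\hv\ge3$, every direction at infinity lies in a sector where, for some $m$, \eqref{normal} holds for all the solutions that define $\mc F_m$ and $\mc F_{m+\hv}$. Let $|\la|\le|\xi|^{-\max(0,1-\gamma)}$. Then the $\la$-dependent terms of $S$ are bounded. So $\xi^{-\rho}\mc G\xi^\rho$ sends each of the corresponding vectors $\psi_{i,m'}+o(1)$ to a multiple of $\psi_{i,m'}+o(1)$, and the factor is bounded above and away from zero. These $\psi_{i,m'}$ are the highest weight vectors of two opposite flags, and $G$ acts freely and properly on such data. Hence $\xi^{-\rho}\mc G\xi^\rho$ is bounded.

This means that $\mc G=O(|z|^C)$ for $|\mu|\le|z|^\delta$, where $\delta=\min(k,(h-1)/\hv)>0$. Cauchy's estimate gives $\mc G_l=O(|z|^{C-l\delta})$. So $\mc G_l$ is rational, and it vanishes for large $l$.

\emph{Step 3: conclusion.} We have $D\mc G+\hat A\mc G-\mc GA=0$. Suppose first that $\hat{\mc L}=\mc L|_{\la=0}$. Then $\mc G(0,\mu)$ is a polynomial gauge transformation between $k\mu\partial_\mu+f+\ell+\mu v_\theta$ and $k\mu\partial_\mu+f+\ell$. This is impossible: the first operator is irregular at infinity, because $f+v_\theta$ is not nilpotent. So the $Q_i$ are not all constant.

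Otherwise, grade $\operatorname{End}(V)[\mu]$ by $\ad\rho-h\mu\partial_\mu$. The element $\Lambda_\mu=f+\mu v_\theta$ has grade $-1$. Both $A$ and $\hat A$ are the sum of $\Lambda_\mu$, an $\rmf h$-valued term, and terms of positive grade. Let $\mc G_*$ be the lowest component of $\mc G$, of grade $-j$. Since $\mc G$ is invertible, $j\geq0$.

The two lowest components of the equation show that $[\Lambda_\mu,\mc G_*]=0$ and, using \eqref{image} and $h\mu\partial_\mu\mc G_*=j\mc G_*+[\rho,\mc G_*]$, that
\[
(z\partial_z+kj/h)\,\mc G_*\in\ker\ad\Lambda_\mu\cap\operatorname{im}\ad\Lambda_\mu=0\qquad(\mu\neq0).
\]
As $\mc G_*$ is holomorphic at $z=0$, we get $j=0$. So $\mc G(z,0)$ takes values in $B^+$, and the two opers at $\la=0$ coincide. The singular points of this oper in $\C^\times$ are exactly the $w_j$, because $\rho+\theta^\vee$ is not Weyl conjugate to $\rho$.
\end{proof}

\section{Trivial monodromy conditions}\label{sec:mono}

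\subsection{The local conditions}
Let $\mf k[j]$ be the part of $\mf k$ of degree $j$, and put $\mf u=\bigoplus_{j>0}\mf k[j]\subset\mf n^+_{\mf k}$. Consider $\mc L_0+\la\varphi(x)v_\theta$ near $x=0$, where $\varphi(0)\neq0$ and
\[
\mc L_0=\partial_x+\frac{-\theta^\vee+X}{x}+O(1),\qquad X\in\mf u,
\]
has values in $\mf k$. First remove $X$ by conjugating with an element of $\exp\mf u$. Then, for $j=1,2,\dots$, use $\exp(x^jY)$ with $Y\in\bigoplus_{l\ne j}\mf k[l]$ to reduce the coefficient of $x^{j-1}$ to an element $o_j\in\mf k[j]$. This standard reduction gives a fundamental solution of $\mc L_0$ of the form
\[
g(x)\,x^{\theta^\vee}x^{-o},\qquad o=\sum o_j\in\mf u,
\]
with $g$ holomorphic and $g(0)\in\exp\mf u$.

Factor $g=p\,n$, where $p(x)$ lies in the parabolic subgroup with Lie algebra $\bigoplus_{j\ge0}\mf k[j]$, and $n(x)$ lies in the opposite unipotent radical. Then $n(0)=1$. The parabolic subgroup preserves $\C v_\theta$, so we may write $\varphi\Ad p^{-1}v_\theta=\varphi_1v_\theta$. Put $b=\varphi_1'(0)/\varphi_1(0)$. Both $o$ and $b-\varphi'(0)/\varphi(0)$ are polynomials in the Laurent coefficients of $\mc L_0$.

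\begin{lemma}\label{lem:local}
If $o=0$ and $b=0$, the monodromy at $x=0$ is trivial for all $\la$.
\end{lemma}
\begin{proof}
In the gauge $p(x)x^{\theta^\vee}$, the connection $\mc L_0$ has the fundamental solution $x^{-\theta^\vee}n(x)x^{\theta^\vee}$. So the full connection becomes
\[
\partial_x+\sum_{j>0}x^jY_j(x)+\la x^{-2}\varphi_1(x)v_\theta,
\]
with $Y_j(x)\in\mf k[-j]$ holomorphic. As $b=0$, conjugation by $\exp(-\la\varphi_1(0)v_\theta/x)$ removes the pole. It creates no new pole: $\mf k[-j]$ commutes with $v_{-\theta}$, and is therefore killed by $(\ad v_\theta)^{j+1}$.
\end{proof}

\subsection{Existence at every level}
We need one property of the ground state. Let $V^-\subset\tmf g$ be the $\mf k$-module generated by $v_{-\theta}$. For generic $\ell$, the operator $z\partial_z+f+\ell+ze_\Theta$ has a unique solution $\chi=z^{\theta(\ell)}(v_{-\theta}+O(z))$ in $V^-$. Write its $v_{-\theta}$-coefficient as $z^{\theta(\ell)}\sum C_m(\ell)z^m$. The $C_m$ are rational functions on $\rmf h$, and they do not depend on $k$. If $a=1$, the symmetry \eqref{sym} gives $C_m=0$ for odd $m$.

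\begin{lemma}\label{lem:C}
For every $N\geq1$, the function $C_{(1+a)N}$ is not identically zero.
\end{lemma}
\begin{proof}
Conjugation by $T^\rho$ shows that the numbers $T^{m\hv}C_m(T\ell)$ are the analogous coefficients for $z\partial_z+T(f+\ell+ze_\Theta)$. Write the solution of this operator as $c(z)\chi_1(z)$, where $\chi_1$ has $v_{-\theta}$-coefficient $1$. Then
\[
T^{-1}z\chi_1'+[f+\ell+ze_\Theta,\chi_1]=\nu_T(z)\chi_1,\qquad zc'/c=-T\nu_T(z).
\]
For generic $\ell$, the eigenvalue $-\theta(\ell)$ of $f+\ell$ in $V^-$ is simple. So the Taylor coefficients of $\chi_1$ and $\nu_T$ are determined recursively, and they are regular at $T=\infty$. The limit $\nu_\infty(z)=-\theta(\ell)+c_*z^{1+a}+\cdots$ is an eigenvalue of $f+\ell+ze_\Theta$. Exponentiating, we find that the coefficient of index $(1+a)N$ is
\[
\frac1{N!}\Big(\frac{-c_*T}{1+a}\Big)^N+O(T^{N-1}).
\]
It remains to show that $c_*\not\equiv0$.

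Let $a=0$. Then $f+\ell+ze_\Theta$ is conjugate to $\ell+z\,\mathsf w(\ell)+O(z^2)\in\rmf h$, for a Weyl-equivariant rational vector field $\mathsf w$. This field is non-zero, because the invariant of degree $\hv$ depends linearly and non-trivially on $z$ \cite{Ko}. The Weyl orbit of $\theta$ spans $\rmf h^*$, so $c_*=-\theta(\mathsf w)\not\equiv0$.

Let $a=1$. The eigenvalues of $f+\ell+ze_\Theta$ in $\C^{2n+1}$ are the roots of $\Pi(x)=\mathrm{const}\cdot z$, where $\Pi$ is the characteristic polynomial of $\ell$, which is odd. Take $\ell$ real, dominant and regular, and let $x_1(z)$ be the root that starts at the largest zero of $\Pi$. Then $\nu_\infty=-x_1(z)-x_1(-z)$. So $c_*$ is a non-zero multiple of $\Pi''(x_1(0))$, which is positive.
\end{proof}

\begin{theorem}\label{thm:exist}
Let $k\in\C$ lie outside a certain countable set. For every $N\ge1$ and every $\ell$ in a dense Zariski open subset of $\rmf h$, which depends on $N$ and $k$, there is a monodromy-free connection \eqref{L} of level $N$.

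In particular, let $r>1$, let such a $k$ lie in $(0,h/\hv)$, and let $\ell$ lie outside a countable union of hypersurfaces. Then every level yields a non-constant entire solution of \eqref{QQ}--\eqref{twist}, and different levels yield different solutions.
\end{theorem}
\begin{proof}
We take $k\notin\mathbb Q$. The second statement then follows from the first, by Theorem \ref{thm:QQ} and Proposition \ref{prop:inj}.

Put $M=(1+a)N$ and $\mc H=\{\ell_0\in\rmf h:\theta(\ell_0)=M-k\}$. Call $\ell_0\in\mc H$ \emph{general} if $\beta(\ell_0)\notin\Z$ for every element $\beta$ of the root lattice of $\tmf g$ that does not vanish on $\rmf h$. Each such $\beta$ is either non-constant on $\mc H$ or a non-zero rational multiple of $\theta$ on $\rmf h$. As $k\notin\mathbb Q$, general points are dense in $\mc H$.

Replace $ze_\Theta$ by $tze_\Theta$ in \eqref{L}. For $t\neq0$ this is undone by rescaling $z$ and $\la$. We take $X_j\in\mf u$ and
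\[
\ell=\ell_0+\delta\theta^\vee,\qquad y(z)=\prod_{j=1}^M(z-w_j)=z^M+y_{M-1}z^{M-1}+\dots+y_1z-1 .
\]
Let $o(j)$ and $b(j)$ be the quantities of Lemma \ref{lem:local} at $w_j$, and put $\mc L_0=\mc L|_{\la=0}$. The system $o(j)=b(j)=0$ consists of $M(\dim\mf u+1)$ equations, in the same number of unknowns $(X,y,\delta)$. Its parameters are $(\ell_0,t)$.

\emph{Step 1: a non-degenerate solution at $t=0$.} If $t=0$ and $X=0$, then $\mc L_0$ is lower triangular. Hence $o(j)=0$ for all $y$ and $\delta$, and
\[
b(j)=\frac{k-1+\theta(\ell)}{w_j}-\sum_{i\ne j}\frac2{w_j-w_i}
=-\frac{\sum_{m=1}^Mm(m-M-2\delta)y_mw_j^{m-1}}{w_j\,y'(w_j)},
\]
with $y_M=1$. So $y=z^M-1$, $\delta=0$ is a solution, and $\partial b/\partial(y,\delta)$ is invertible there.

We claim that $\partial o/\partial X$ is also invertible there, for general $\ell_0$. Let $\dot X\neq0$ lie in its kernel. The first variation of the monodromy of $\mc L_0$ vanishes, so
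\[
\Res_{w_j}\Ad\Phi_0^{-1}\Big(\sum_i\frac{\dot X_i}{z-w_i}\Big)dz=0\qquad\text{for all }j .
\]
Here $\Phi_0$ is a local $B^-$-valued fundamental solution with diagonal part $z^{-\ell_0}y^{\theta^\vee}$. Let $\alpha$ be a root of $\mf k$ of maximal height among those occurring in $\dot X$, and put $d=\alpha(\theta^\vee)\geq1$. Then
\[
z^{\alpha(\ell_0)}y^{-d}\sum_i\frac{\dot X_i^\alpha}{z-w_i}
\]
has no residue at any $w_j$. Since $\alpha(\ell_0)\notin\Z$, termwise integration at $0$ gives a primitive $z^{\alpha(\ell_0)+1}y^{-d}R(z)$ with $R$ entire. Termwise integration at infinity shows that $R=O(1/z)$. So $R=0$ and all $\dot X_i^\alpha$ vanish, a contradiction.

The Jacobian is block triangular, and hence invertible. The implicit function theorem gives a holomorphic solution $(X,y,\delta)(\ell_0,t)$, defined near a general point of $\mc H$ and near $t=0$, which equals $(0,z^M-1,0)$ at $t=0$. If $a=1$, then $M$ is even and the system is invariant under $(w,X)\mapsto(-w,\sigma X)$. By uniqueness, so is the solution. Thus for $t\ne0$ we obtain monodromy-free connections of level $N$.

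\emph{Step 2: the momentum leaves $\mc H$.} Suppose that $\delta\equiv0$, and take $\ell=\ell_0$ general. Let $\chi_t=z^{\theta(\ell_0)}(v_{-\theta}+O(z))$ be the Frobenius solution of $\mc L_0$ in $V^-$. Since $k+\theta(\ell_0)=M$, the form $z^{k-1}(\chi_t|v_\theta)\,dz$ is meromorphic on $\C$ and regular at $0$. Its residues vanish, because the monodromy of $\mc L$ is trivial to first order in $\la$. So its integral over $|z|=1/|t|$ is zero.

Use the coordinate $x=tz$ and let $t\to0$. Near $|x|=1$, the operator $z\mc L_0$ converges to
\[
x\partial_x+f+\ell_\infty+xe_\Theta,\qquad \ell_\infty=\ell_0-M\theta^\vee .
\]
The monodromy eigenvalue $e^{-2\pi\ii k}$ of this operator in $V^-$ is simple, because $\ell_0$ is general. Hence a suitable multiple of $\chi_t$ converges on the circle to the solution $\chi$ with momentum $\ell_\infty$. As $\theta(\ell_\infty)=-M-k$, the vanishing of the integral gives $C_M(\ell_\infty)=0$.

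So $C_M$ vanishes identically on the hyperplane $\theta=-M-k$. By Lemma \ref{lem:C}, this happens for only finitely many $k$. We exclude these values, for every $N$.

\emph{Step 3: generic momentum.} Now $\delta(\ell_0,0)=0$ and $\delta\not\equiv0$. So the momenta $\ell_0+\delta(\ell_0,t)\theta^\vee$ with $t\ne0$ contain an open subset of $\rmf h$. Our equations are algebraic, so the set of momenta for which they have a solution of level $N$ with $t=1$ is constructible. It therefore contains a dense Zariski open set.
\end{proof}

\subsection{Non-existence for twisted parabolic Miura opers}
In the rest of the paper $r>1$ and $a=0$, which are the twisted types treated in \cite{MR}. We return to the FFH ground state and consider
\begin{equation}\label{FFH}
\partial_z+\frac1z\Big(f+\ell+(z+\la z^k)v_\theta+\sum_{j\in J}\frac{rz^r}{z^r-w_j^r}\Big(-\nu_j+\sum_{m=0}^{r-1}\Big(\frac z{w_j}\Big)^mX_m(j)\Big)\Big).
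\end{equation}
Here the $w_j^r\in\C^\times$ are distinct, each $\nu_j\in\rmf h$ is real, dominant and non-zero, and $X_m(j)\in\tmf n^+\cap\tmf g_m$. The case $\nu_j=\theta^\vee$ is the enlarged class of \cite[\S4]{MR}. We first compute two residues for a homogeneous model.

\begin{lemma}\label{lem:res}
Let $\nu\in\rmf h$ be real, dominant and non-zero. Suppose that $\mc L_\nu=\partial_x+f+\la v_\theta-\nu/x$ has, for all $\la$, a single-valued fundamental solution $\Psi$ in the adjoint representation.
\begin{enumerate}[(i)]
\item For $\la=1$, we have $\Res_0x\,\Psi^{-1}v_\theta\,dx\neq0$.
\item Let $\nu=\theta^\vee$. Let $y\in\bigoplus_{m\neq0}\tmf g_m$ be non-zero, homogeneous of positive height, and without component of degree $0$. Then $\Res_0x^{-1}\Psi^{-1}y\,dx\ne0$ for some $\la$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Put $\Lambda_1=f+v_\theta$, which is regular semisimple. By \eqref{image}, a formal series $g=1+O(1/x)$ transforms $\partial_x+\Lambda_1$ into $\mc L_\nu$. The monodromy is then the product of two Stokes matrices, which lie in opposite unipotent subgroups \cite{Bo}. As the product is $1$, both are trivial, and $g$ converges.

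So $K=\Ad g\,\Lambda_1=\Lambda_1+K_1/x+K_2/x^2+\cdots$ is a solution of $\mc L_\nu$. The equation gives $K_1=-\nu$ and $[\Lambda_1,K_2]=-\nu$. Since $(K|K)$ is constant, $2(\Lambda_1|K_2)=-(\nu|\nu)$. Using $[\rho,\Lambda_1]=hv_\theta-\Lambda_1$, we find
\[
h\,(v_\theta|K_2)=-\tfrac12(\nu|\nu)-(\rho|\nu)\neq0 .
\]
Now $(v_\theta|K_2)=\Res_0x(v_\theta|K)\,dx$ is the pairing of the residue in (i) with the constant vector $\Psi^{-1}K$. This proves (i).

(ii) Write $\mathsf F,\mathsf X,\mathsf Y$ for the adjoint actions of $f,v_\theta,v_{-\theta}$. Note that $[\mathsf F,\mathsf Y]=0$. One checks that for $\la\neq0$ we may take $\Psi=\exp(\mathsf Y/\la x)\exp(-x(\mathsf F+\la\mathsf X))$. The residue is then
\[
\sum_{l\geq0}\frac{(-1)^l}{l!^2\la^l}(\mathsf F+\la\mathsf X)^l\mathsf Y^ly .
\]
The weights of $y$ are positive short roots, of degree $1$ or $2$. Degree $2$ occurs only for $\theta$, which is the only short root of height $h-1$. In particular $\mathsf Y^3y=0$ and $\mathsf Yy\neq0$. The coefficient of $\la^{-1}$ is
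\[
\mathsf Ty=-\mathsf F\mathsf Yy+\tfrac14(\mathsf X\mathsf F+\mathsf F\mathsf X)\mathsf Y^2y .
\]
Suppose that $\mathsf Ty=0$. Since $\mathsf T\tmf g_m\subset\tmf g_{m-1}$, we may assume that $y$ lies in a single $\tmf g_m$.

\emph{Case 1: $r=2$ and $y$ has degree $1$.} Then $\mathsf Y^2y=0$. So $\mathsf Yy\in\rmf g$ is non-zero, homogeneous in height, and commutes with $f$. It is a combination of short root vectors, with weights $\beta-\theta=s_\theta\beta$. This is impossible in each type.
\begin{itemize}
\item In $B_n$, no short root has degree $1$.
\item In $C_n$, the centraliser of $f$ is spanned by the odd powers of the matrix $f$. Each of them has a non-zero antidiagonal entry, that is, a long root component.
\item In $F_4$, the centraliser lies in heights $-1,-5,-7,-11$. In height $-1$ it is $\C f$, which involves long roots. Each of the other heights contains at most one short root. A single root vector commutes with $f$ only if its root is the lowest root, which is long.
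\end{itemize}

\emph{Case 2: $r=3$, or $y$ has degree $2$.} Then $y$ is a weight vector, of weight $\beta>0$. Write $\mathsf F=\sum\mathsf F_i$ in terms of the Chevalley generators of $\rmf g$. Let $w$ be $y$ or one of the $\mathsf F_iy$. We claim that $\mathsf X\mathsf Y^2w=\kappa(w)\mathsf Yw$, where $\kappa(w)=2$ if $w$ has degree $2$, and $\kappa(w)\in\{0,3\}$ otherwise.

If $w$ has degree at most $0$, then $\mathsf Y^2w=0$. Otherwise $w$ spans a weight space of $\tmf g_m$, so it is an eigenvector of the Casimir element of our $\mf{sl}_2$. It then lies in a sum of triplets, of doublets or of quartets, and these give $\kappa=2$, $0$ and $3$ respectively. This proves the claim.

Therefore
\[
\mathsf Ty=\sum_i\Big(\frac{\kappa(y)+\kappa(\mathsf F_iy)}4-1\Big)\mathsf F_i\mathsf Yy .
\]
No $\mathsf F_iy$ has degree $2$, so none of the coefficients vanishes. The terms have distinct weights. Hence $\mathsf Yy$ is a lowest weight vector for $\rmf g$, of weight $\beta-\theta>-\theta$. But the lowest weights of the $\rmf g$-module $\tmf g$ are $-\theta$ and the lowest root, a contradiction.
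\end{proof}

\begin{theorem}\label{thm:nogo}
Let $\mf g$ be of type $A_{2n-1}^{(2)}$, $D_{n+1}^{(2)}$, $E_6^{(2)}$ or $D_4^{(3)}$. Let $\ell\in\rmf h$ and $k\in\C\setminus\{1\}$. Assume one of the following:
\begin{enumerate}[(a)]
\item $\nu_j=\theta^\vee$ for all $j$;
\item $X_m(j)=0$ for all $m\ge1$ and all $j$.
\end{enumerate}
If \eqref{FFH} has trivial monodromy at every $w_j$ for all $\la$, then $J=\emptyset$.
\end{theorem}
\begin{proof}
Let $j\in J$. Put $z=w_j(1+x)$ and $\la_1=w_j+\la w_j^k$. The connection becomes
\[
\partial_x+\frac{f+\ell}{1+x}+\la_1(1+x)^{k-1}v_\theta+\varphi(x)v_\theta+b(x),
\]
where $b$ takes values in $\rmf h\oplus\tmf n^+$ and
\[
\varphi=w_j(1-k)x+O(x^2),\qquad b=\frac{-\nu_j+\sum_mX_m(j)}x+O(1).
\]
Apply $\sigma$ and replace $\la_1$ by $\e^{-1}\la_1$. This gives a second connection with trivial monodromy. It differs from the first by
\[
\Delta=(\e-1)\varphi v_\theta+(\sigma-1)b .
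\]
Let $\Psi_1,\Psi_2$ be fundamental solutions of the two connections in the adjoint representation. They are single-valued, so on a small circle
\begin{equation}\label{exact}
\oint\Psi_1^{-1}(\ad\Delta)\Psi_2\,dx=-\oint d(\Psi_1^{-1}\Psi_2)=0 .
\end{equation}
Now replace $x$ by $tx$, conjugate by $t^\rho$, and put $\la_1=t^{-h}\la$. A term $x^lY$, with $Y$ of height $d$, is multiplied by $t^{l+1+d}$. As $t\to0$, both connections converge near $|x|=1$ to $\mc L_{\nu_j}$, which therefore has trivial monodromy. Normalise $\Psi_1$ and $\Psi_2$ at $x=1$, and let $t^cZ(x)$ be the leading term of the rescaled $\Delta$. Dividing \eqref{exact} by $t^c$ and passing to the limit gives
\begin{equation}\label{Z}
\Res_0\Psi^{-1}Z\,dx=0\qquad\text{for all }\la .
\end{equation}

In case (b), $b$ is $\sigma$-invariant. As $k\ne1$, $Z$ is a non-zero multiple of $xv_\theta$. So \eqref{Z} contradicts Lemma \ref{lem:res}(i).

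In case (a), we may now assume that some $X_m(j)$ with $m\ge1$ is non-zero. Let $d$ be the least height that occurs in these elements, over all $m\geq1$ and all $j$, and choose $j$ where it occurs. Then $d\le h-1$. The regular part of $(\sigma-1)b$ is of order at least $d+1$ in $t$, and $\varphi v_\theta$ is of order $h+1$. So $Z=y/x$, where $y\neq0$ is the component of height $d$ of $\sum_m(\e^m-1)X_m(j)$.

Trivial monodromy forces the residue $-\theta^\vee+\sum_mX_m(j)$ to be semisimple. Hence $\sum_mX_m(j)$ has no component of degree $0$, and neither has $y$. So \eqref{Z} contradicts Lemma \ref{lem:res}(ii).
\end{proof}

\end{document}
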